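\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Global stability versus arbitrary dynamics in chemotaxis models of parabolic-elliptic type with nearly homogeneous logistic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

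\begin{abstract}
We study the chemotaxis system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(a_0(t,x)-bu\big),& x\in\Omega,\\
0=\Delta v+u-v,& x\in\Omega,\\
\frac{\p u}{\p n}=\frac{\p v}{\p n}=0,& x\in\p\Omega,
\end{cases}
$$
on an arbitrary smooth bounded domain $\Omega\subset\R^n$, $n\ge1$, for any $\chi\ne0$ and any $b>2\max\{\chi,0\}$. When $a_0$ is a positive constant $\Lambda$, all positive solutions are known to converge to one steady state. We find the order of the heterogeneity that destroys this behavior. First, if $\Lambda\ge1$ and $|a_0-\Lambda|\le c\Lambda^{3/4}$ with $c$ small, there is exactly one positive entire solution, and it attracts all positive solutions. Next, for large $\Lambda$, there are time independent growth rates with $|a_0-\Lambda|\le C\Lambda^{3/4}$ for which the only positive steady state is unstable, and others for which there is a nonstationary periodic solution. Finally, time periodic perturbations of order $\Lambda^{3/4}$ produce arbitrary dynamics. Given any dissipative diffeomorphism of a ball of any dimension, the period map on the whole global attractor can be made conjugate to an arbitrarily small perturbation of that diffeomorphism on its attractor. Thus chaos, and any number of stable periodic solutions, occur however strong the damping and however small the relative heterogeneity. This gives a negative answer to a question of Issa and Shen.
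\end{abstract}

\section{Introduction and statements of the main results}

In the models of Keller and Segel \cite{KS}, a population diffuses and also drifts along the gradient of a chemical that it produces. If the chemical diffuses quickly and the population grows logistically in a heterogeneous habitat, one arrives at the system
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)\int_\Omega u\big),& x\in\Omega,\\
0=\Delta v+u-v,& x\in\Omega,\\
\frac{\p u}{\p n}=\frac{\p v}{\p n}=0,& x\in\p\Omega,
\end{cases}
\end{equation}
studied by Issa and Shen \cite{IS}. Here $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $u$ is the density of the population, $v$ is that of the chemical, and $\chi$ is the chemotactic sensitivity. The coefficients $a_0$, $a_1$ and $a_2$ describe growth, local competition and nonlocal interaction.

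For $\chi=0$ and $a_2\equiv0$, the first equation is the Fisher-KPP equation. With positive coefficients it has a single positive entire solution, which attracts all positive solutions (see \cite{CC,SY}). Under chemotaxis with weak damping, this picture fails even for constant coefficients. Liu, Wang and Zhou \cite{LWZ} proved finite time blow-up for a version of \eqref{main} on $\R^3$, and Painter and Hillen \cite{PH} observed chaos numerically in the fully parabolic model. A basic question is whether strong damping restores the Fisher-KPP picture.

In spatially homogeneous environments it does. Tello and Winkler \cite{TW} proved global stability for constant coefficients with $a_1>2\chi>0$ and $a_2=0$. Their theorem was extended to nonlocal sources in \cite{NT} and to time dependent coefficients in \cite[Theorem 1.4(1)]{IS}.

For coefficients that depend on $x$, Issa and Shen \cite[Theorem 1.5]{IS} found a condition under which all positive solutions approach an explicit interval of positive densities. When $a_2\equiv0$ it reads
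\begin{equation}\label{IScond}
\inf a_1>\chi_+\Big(1+\frac{\sup a_0}{\inf a_0}\Big),\qquad \chi_+=\max\{\chi,0\}.
\end{equation}
They obtained uniqueness and stability of the positive entire solution under a second condition, which for constant coefficients is $\chi^2a_0<2a_1^2$. They asked whether the first condition alone is enough \cite[Remark 1.4(4)]{IS}. Salako and Shen \cite{SS} later proved uniqueness and stability on $\R^n$ when $\chi>0$ lies below a threshold that depends on the coefficients. They showed that $\inf a_1>2\chi$ suffices if the source is independent of $x$ or $a_0/a_1$ is constant. Related results for two species and for the fully parabolic system are in \cite{IS2,Issa}. To our knowledge, the question of Issa and Shen has remained open.

We show that the answer is negative on every domain and for every $\chi\ne0$. No condition that involves only $\chi$, $a_1$ and an upper bound greater than one for $\sup a_0/\inf a_0$ can force simple dynamics. We also find the order of the heterogeneity at which stability is lost. The following assumption is in force throughout.

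\medskip
\noindent{\bf (H)} {\it The functions $a_0,a_1,a_2$ are bounded and H\"older continuous on $\R\times\bar\Omega$. The constants $\chi\ne0$ and $b>2\chi_+$ are fixed.}
\medskip

Since $u$ determines $v$, we speak of $u$ as the solution. A {\it positive entire solution} is a classical solution on $\bar\Omega\times\R$ with $\inf u>0$. We write $C^0_+$ for the set of nonnegative, nonzero functions in $C^0(\bar\Omega)$. Our first result concerns stability.

\begin{theorem}\label{thm1}
There is $c=c(\Omega,\chi/b)>0$ with the following property. Let $\Lambda\ge1$ and suppose that
\begin{equation}\label{small}
\max\Big\{\Big|\frac{a_0}{\Lambda}-1\Big|,\ \Big|\frac{a_1}{b}-1\Big|,\ \frac{|\Omega||a_2|}{b}\Big\}\le c\,\Lambda^{-1/4}\quad\text{on }\R\times\bar\Omega .
\end{equation}
Then \eqref{main} has exactly one positive entire solution $u^*$. Every solution $u$ with initial function in $C^0_+$ is global, and $\|u(\cdot,t)-u^*(\cdot,t)\|_\infty\to0$ exponentially as $t\to\infty$.
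\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] There is no upper bound on $\chi^2\Lambda/b^2$, and $c$ does not depend on any modulus of continuity of the coefficients.
\item[(2)] By uniqueness, $u^*$ is stationary or time periodic whenever the coefficients are.
\end{itemize}
\end{remark}

In the next two theorems we take
\begin{equation}\label{crit}
a_1\equiv b,\qquad a_2\equiv0,\qquad a_0\in C^\infty,\qquad |a_0-\Lambda|\le C\Lambda^{3/4},
\end{equation}
with $C$ independent of $\Lambda$. Then $\sup a_0/\inf a_0\to1$ as $\Lambda\to\infty$, so \eqref{IScond} holds for large $\Lambda$. We begin with environments that do not depend on time.

\begin{theorem}\label{thm2}
There is $C>0$ such that the following hold for all sufficiently large $\Lambda$.
\begin{itemize}
\item[(1)] For some $a_0=a_0(x)$ as in \eqref{crit}, system \eqref{main} has exactly one positive steady state, and the linearization there has an eigenvalue with positive real part.
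\item[(2)] For some $a_0=a_0(x)$ as in \eqref{crit}, system \eqref{main} has a positive time periodic solution that is not stationary.
\end{itemize}
In both cases $a_0=\Lambda$ near $\p\Omega$.
\end{theorem}

Now let $a_0$ be periodic in $t$, and let $P:C_+^0\to C_+^0$ be the period map. Put
$$
\cA=\{u(\cdot,0): u\text{ is a positive entire solution}\}.
$$
Under \eqref{crit} with $\Lambda$ large, $\cA$ is the global attractor of $P$ (see Section 2.1). Let $B$ be the open unit ball of $\R^m$. We call a homeomorphism $f$ of $\R^m$ {\it dissipative} if $f$ and $f^{-1}$ are Lipschitz and $f(\bar B)\subset B$. Its attractor is $\cA(f)=\bigcap_{\nu\ge0}f^\nu(\bar B)$. The following is our main result.

\begin{theorem}\label{thm3}
Let $m\ge1$, let $f$ be a dissipative $C^1$ diffeomorphism of $\R^m$, let $\theta>0$, and let $\Omega_0\subset\Omega$ be open and nonempty. There are $C,T_0>0$ such that, for every sufficiently large $\Lambda$, one can find
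\begin{itemize}
\item[(1)] a growth rate $a_0$ as in \eqref{crit}, of period $T_0/\Lambda$ in $t$ and equal to $\Lambda$ outside $\Omega_0$, and
\item[(2)] a dissipative homeomorphism $\tilde f$ with $\sup|\tilde f-f|+\Lip(\tilde f-f)<\theta$,
\end{itemize}
for which $P|_{\cA}$ is topologically conjugate to $\tilde f|_{\cA(\tilde f)}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $q_1,\dots,q_s$ be positive integers, not necessarily distinct. There is $C>0$ such that, for all large $\Lambda$, some time periodic $a_0$ as in \eqref{crit} has the following properties. The map $P$ has $s$ distinct asymptotically stable periodic orbits, of minimal periods $q_1,\dots,q_s$. It also has a compact invariant set on which it is conjugate to the two-sided shift on two symbols.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(1)] Each of Theorem \ref{thm2} and Corollary \ref{cor} answers the question of Issa and Shen in the negative, and shows that the exponent $1/4$ in \eqref{small} is optimal. The ratio $b/|\chi|$ may be as large as one likes.
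\item[(2)] Theorem \ref{thm3} describes all the positive entire solutions. It needs time periodic coefficients; we make no claim about chaos when $a_0=a_0(x)$.
\item[(3)] Even periodic extension from $\Omega=(0,1)$ gives examples of nonuniqueness on $\R$, hence on $\R^n$. So the threshold for $\chi$ in \cite{SS} has no positive lower bound in terms of $a_1$ and an upper bound for $\sup a_0/\inf a_0$.
\end{itemize}
\end{remark}

The mechanism is as follows. A fine pattern of relative size $\eta$ in $a_0$ changes the local average of the density by a relative amount of order $\eta^2$. Without chemotaxis, this effect of heterogeneity on population size is known from the work of Lou \cite{Lou}. The change depends on how the chemotactic drift displaces the population across the pattern, and it alters the drift in turn. For a pattern of wavelength $\Lambda^{-1/2}$, this feedback has strength $\eta^2\Lambda^{1/2}$. It resembles the interaction of waves with a mean flow in Plumb's model \cite{Plumb}. Morgulis and Ilin \cite{MI} studied a different averaging effect in a taxis model, caused by a short wave external signal.

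For Theorem \ref{thm3}, one short pulse in $a_0$ imprints a pattern on $u$, and a later pulse measures how far the pattern has moved. This imitates Ramsey's method of separated fields \cite{Ramsey}. The realization of prescribed dynamics in parabolic equations goes back to Pol\'a\v cik and others (see \cite{Pol}), and Vakulenko \cite{Vak} used networks of scalar nonlinearities for that purpose. Here the nonlinearity and the domain are fixed, and only the growth rate is perturbed.

Section 2 contains the rescaling and some standard tools. Theorem \ref{thm1} is proved in Section 3. Section 4 derives an averaged equation for the positive entire solutions. We use it in Section 5 to prove Theorem \ref{thm2}, and in Section 6 to prove Theorem \ref{thm3} and Corollary \ref{cor}.

\section{Preliminaries}

This section fixes the notation and gathers the estimates and known results used later.

\subsection{The rescaled system and an attracting interval}

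Put
$$
\kappa=\chi/b,\qquad \sigma=1-\kappa,\qquad \gamma=1-2\kappa_+=\sigma-|\kappa|,\qquad \e=\Lambda^{-1/2}.
$$
Then $\kappa\ne0$, $\sigma>1/2$ and $0<\gamma\le\min\{1,\sigma\}$. Let $A=I-\Delta$ with Neumann conditions, and let $K=A^{-1}$. We measure $u$ and $v$ in units of $\Lambda/b$, and time in units of $1/\Lambda$. System \eqref{main} becomes
\begin{equation}\label{scaled}
u_t=\e^2\Delta u-\kappa\nabla\cdot(u\nabla v)+u\Big(1+b_0-(1+b_1)u-\frac{b_2}{|\Omega|}\int_\Omega u\Big),\qquad v=Ku,
\end{equation}
where $b_0=a_0/\Lambda-1$, $b_1=a_1/b-1$ and $b_2=|\Omega|a_2/b$. We work with \eqref{scaled} from now on, and Neumann conditions are always understood.

By \cite[Theorem 1.1]{IS}, initial functions in $C^0_+$ generate unique classical solutions, which continue as long as they stay bounded. They are positive by the strong maximum principle. The next lemma is a form of the comparison argument of \cite{TW,IS}.

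\begin{lemma}\label{rect}
Suppose that $|b_0|,|b_1|,|b_2|\le\eta$, where $0<\eta\le\gamma/40$. Every solution with initial function in $C^0_+$ is global and satisfies $|u-1|\le20\eta/\gamma$ for large $t$. Every positive entire solution satisfies this bound for all $t$. The set $\{|u-1|\le3/4\}$ is positively invariant.
\end{lemma}

\begin{proof}
Let $\overline u(t)$ and $\underline u(t)$ be the maximum and minimum of $u(\cdot,t)$. Since $\Delta v=v-u$ and $\underline u\le v\le\overline u$, for almost every $t$ we have
\begin{align*}
\overline u'&\le\overline u\,\big[1-\overline u+\kappa_+(\overline u-\underline u)+\eta(1+2\overline u)\big],\\
\underline u'&\ge\underline u\,\big[1-\underline u-\kappa_+(\overline u-\underline u)-\eta(1+2\overline u)\big].
\end{align*}
In particular $\overline u'\le\overline u(2-\overline u/4)$. So solutions are global, and $\overline u\le9$ for large $t$. For entire solutions this holds for all $t$.

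Let $d=\max\{\overline u-1,1-\underline u\}$, so that $\overline u-\underline u\le2d$. Suppose that $\overline u\le9$ and $d\ge20\eta/\gamma$. If $d=\overline u-1$, then $\overline u'\le-\eta$. If $d=1-\underline u$, then $d<1$ and $\underline u'\ge\eta\underline u=\eta(1-d)$. Hence $d$ decreases to $20\eta/\gamma\le1/2$ in finite time and never exceeds this value again. If a positive entire solution had $d>20\eta/\gamma$ at some time, the same inequalities would make $d$ unbounded in backward time, which is impossible.
\end{proof}

By parabolic estimates, solutions with $|u-1|\le3/4$ are bounded in $C^1(\bar\Omega)$ after one unit of time, and their limits are solutions. A limit of the solutions that equal $1$ at time $-j$, as $j\to\infty$, is therefore a positive entire solution. In the periodic case it also follows that $\cA$ is compact, that $P\cA=\cA$, and that $\cA$ attracts every orbit in $C_+^0$, uniformly on $\{|u-1|\le3/4\}$.

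\subsection{Semigroup estimates}

Fix $p>8n$, regard $A$ as an operator in $L^p(\Omega)$, and let $X=D(A^{5/8})$ with norm $\|A^{5/8}\cdot\|_p$. We use the following standard facts (see \cite{Henry,Seeley,Win}).
\begin{itemize}
\item[(1)] $X$ embeds in $C^{1,1/8}(\bar\Omega)$, its elements satisfy the Neumann condition, and $K:L^p\to X$ is compact.
\item[(2)] $K$ and $e^{t\Delta}$ are contractions on $L^p$ and on $X$. For $0<t\le1$, $\|\nabla e^{t\Delta}w\|_\infty\le Ct^{-1/2}\|w\|_\infty$.
\item[(3)] $A^{-1/2}\nabla\cdot$ is bounded on $L^p$. Here $\nabla\cdot w$ is the functional $\phi\mapsto-\int w\cdot\nabla\phi$, which is the usual divergence when $w$ is regular and tangent to $\p\Omega$.
\end{itemize}
For $0\le\e\le1$ set
$$
L=-\sigma I-\kappa K,\qquad E_\e(t)=e^{t(\e^2\Delta+L)}K,\qquad G=(I-\sigma\Delta)^{-1}=\int_0^\infty E_0(t)\,dt .
$$
We have $\|e^{tL}\|\le e^{-\gamma t}$ and $\|A^{1/8}e^{t\Delta}\|\le C(1+t^{-1/8})$ on $L^p$. Therefore
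\begin{equation}\label{semi}
\|E_\e(t)w\|_X\le Ce^{-\gamma t}\|w\|_p,\qquad
\|E_\e(t)\nabla\cdot w\|_X\le C\e^{-1/4}(1+t^{-1/8})e^{-\gamma t}\|w\|_p,
\end{equation}
where $\e>0$ in the second estimate. Since $K$ is compact, $E_\e(t)\to E_0(t)$ in the norm of operators $L^p\to X$ as $\e\to0$, for each $t$.

\subsection{Spectral perturbation and Hopf bifurcation}

\begin{lemma}\label{hurwitz}
Let $M_j$ and $M$ be operator valued functions, holomorphic near a closed disc, with $M_j\to M$ uniformly on the disc. Suppose that $I-M$ is invertible on the boundary circle but not on the whole disc. Then the same is true of $I-M_j$ for large $j$.
\end{lemma}

\begin{proof}
For large $j$, the inverses of $I-M_j$ exist and are uniformly bounded on the circle. If they existed on the whole disc for infinitely many $j$, the maximum principle would bound them uniformly there. Then $I-M$ would be invertible on the disc.
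\end{proof}

\begin{lemma}[Chow, Mallet-Paret and Yorke \cite{CMY}; see also \cite{Ize}]\label{hopf}
Let $\dot y=h(\varrho,y)$ be a sufficiently smooth family of ordinary differential equations with $h(\varrho,0)=0$ and $D_yh(\varrho_0,0)$ invertible. Suppose that $0$ is hyperbolic for $\varrho\ne\varrho_0$ near $\varrho_0$, with different numbers of unstable eigenvalues on the two sides of $\varrho_0$. Then there are nonconstant periodic solutions arbitrarily near $0$, with $\varrho$ arbitrarily near $\varrho_0$.
\end{lemma}

\section{Uniqueness and stability of positive entire solutions}

In this section we prove Theorem \ref{thm1} by estimating the difference of two solutions in two norms at once.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\eta=c\Lambda^{-1/4}=c\sqrt\e$. Constants below depend only on $\Omega$ and $\kappa$. Let $u$ and $U$ be two solutions that satisfy the bound of Lemma \ref{rect} on a time interval. Put $v=Ku$, $w=u-U$ and $\psi=Kw$. Then $|\nabla v|+|\Delta v|\le C\eta$, and
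\begin{equation}\label{diff}
w_t=\e^2\Delta w+Lw-\kappa\nabla\cdot(w\nabla v)-\kappa\nabla\cdot\big((U-1)\nabla\psi\big)+h,\qquad \|h\|_2\le C\eta\|w\|_2 .
\end{equation}
On $L^2$, the operator $L=-I+\kappa(I-K)$ is self-adjoint, commutes with $K$, and satisfies $L\le-1/2$.

Let $I_1=\|w\|_2^2$ and $I_2=\int w\psi=\|\psi\|_{H^1}^2$. We test \eqref{diff} with $w$ and with $\psi$, and use Young's inequality. For small $c$ this gives
\begin{align*}
\tfrac12I_1'&\le-\e^2\|\nabla w\|_2^2-\tfrac12I_1+C\eta I_1+C\eta I_2^{1/2}\|\nabla w\|_2
\le-\tfrac14I_1+C_1\eta^2\e^{-2}I_2,\\
\tfrac12I_2'&\le-\tfrac12I_2+C\eta(I_1I_2)^{1/2}+C\eta I_2
\le-\tfrac14I_2+C_1\eta^2I_1 .
\end{align*}
Note that $\eta^4\e^{-2}=c^4$. If $64C_1^2c^4\le1$, then $I_3=I_2+8C_1\eta^2I_1$ satisfies $I_3'\le-I_3/4$.

A positive entire solution $u^*$ exists by Section 2.1. For two such solutions, $I_3$ is bounded on $\R$ and hence vanishes. This proves uniqueness. For any solution with initial function in $C^0_+$, Lemma \ref{rect} and the same inequality show that $\|u-u^*\|_2$ decays exponentially. Interpolation with the $C^1$ bound gives exponential decay in $C^0(\bar\Omega)$.
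\end{proof}

\section{Averaging of rapidly oscillating logistic sources}

In this section we identify the positive entire solutions with the fixed points of an operator, and we find the limit of this operator as $\e\to0$.

Put $\delta=\sqrt\e$. In \eqref{scaled} we take $b_1=b_2=0$ and
\begin{equation}\label{env}
b_0=\delta\alpha+\e g,\qquad \alpha=\sum_{k\in J}\alpha_k(t,x)e^{ik\cdot x/\e}.
\end{equation}
Here $J=-J$ is a finite subset of $\R^n\setminus\{0\}$, $\alpha_{-k}=\bar\alpha_k$, and $g$ is real. The functions $\alpha_k$ and $g$ do not depend on $\e$. They are smooth, bounded together with their derivatives, and vanish for $x$ outside a compact subset of $\Omega$. The corresponding $a_0$ satisfies \eqref{crit}.

Write $u=1+\delta z$ and $v=1+\e\Psi$, so that $z=\delta A\Psi$. With $S=g+\alpha z-z^2+\delta gz$, equation \eqref{scaled} becomes
\begin{equation}\label{zdiv}
z_t=\e^2\Delta z-\sigma z-\kappa\e\nabla\cdot(z\nabla\Psi)+\alpha+\delta(S-\kappa\Psi).
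\end{equation}
We use \eqref{zdiv} in two ways. Expanding the divergence, with $\e\Delta\Psi=\e\Psi-\delta z$, we get
\begin{equation}\label{zeq}
z_t=\e^2\Delta z-\kappa\e\nabla\Psi\cdot\nabla z-\sigma z+\alpha+\delta\big(S-\kappa\Psi+\kappa z(z-\delta\Psi)\big).
\end{equation}
Applying $\delta^{-1}K$ instead, we find for bounded entire solutions that
\begin{equation}\label{psieq}
\Psi(t)=\int_{-\infty}^tE_\e(t-s)\big[S+\delta^{-1}\alpha-\kappa\delta\nabla\cdot(z\nabla\Psi)\big](s)\,ds .
\end{equation}

Let $\cX$ be the space of bounded continuous functions $\R\to X$, and let $\cX_R$ be its closed ball of radius $R$. For a function of time with values in a normed space, put
$$
|\Psi|_{\mu,t}=\sup_{s\le t}e^{-\mu(t-s)}\|\Psi(s)\|.
$$
For a map $\cE:\cX_R\to\cX$, let $[\cE]_{R,\mu}$ be the least $\ell$ such that, for all $t\in\R$ and $\Psi,\Phi\in\cX_R$,
$$
\|\cE\Psi(t)\|_X\le\ell,\qquad \|\cE\Psi(t)-\cE\Phi(t)\|_X\le\ell\,|\Psi-\Phi|_{\mu,t}.
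$$
If this number is finite, then $\cE$ is {\it causal}: $\cE\Psi(t)$ depends only on the values of $\Psi$ up to time $t$. In particular, $\cE$ acts on functions defined on $(-\infty,0]$.

To define the limit operator, let $\sigma_k=\sigma+|k|^2$ and
\begin{equation}\label{zk}
z_k(t,x)=\int_{-\infty}^t\exp\Big(-\sigma_k(t-s)-i\kappa k\cdot\int_s^t\nabla\Psi(s',x)\,ds'\Big)\alpha_k(s,x)\,ds,
\end{equation}
$$
\cT_0\Psi(t)=\int_{-\infty}^tE_0(t-s)S_0(s)\,ds,\qquad S_0=g+\sum_{k\in J}(\bar\alpha_k-\bar z_k)z_k .
$$
Let $J_+$ contain one element of each pair $\pm k$, and put $W_k=2\re(\bar\alpha_kz_k)$. Since $\p_t|z_k|^2=-2\sigma_k|z_k|^2+W_k$, we have
\begin{equation}\label{S0}
S_0=g+\sum_{k\in J_+}Q_kW_k,\qquad Q_kW(t)=W(t)-2\int_{-\infty}^te^{-2\sigma_k(t-s)}W(s)\,ds .
\end{equation}

\begin{lemma}\label{linear}
Let $\Psi\in\cX_R$, $0<\e\le1$, and let $h:\R\to C^0(\bar\Omega)$ be bounded and continuous. The equation
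$$
z_t=\e^2\Delta z-\kappa\e\nabla\Psi\cdot\nabla z-\sigma z+h
$$
has a unique bounded entire mild solution $z=\mathcal R_\Psi h$. It satisfies $\sup|z|\le\sigma^{-1}\sup|h|$ and
$$
\|z(t)\|_\infty+\e\|\nabla z(t)\|_\infty\le C_R|h|_{\mu,t}\qquad(0\le\mu\le\gamma/2).
$$
\end{lemma}

\begin{proof}
The maximum principle gives existence, uniqueness and
$\|z(t)\|_\infty\le\int_{-\infty}^te^{-\sigma(t-s)}\|h(s)\|_\infty ds$. By variation of constants, $y(s)=\e\|\nabla z(t-1+s)\|_\infty$ satisfies
$$
y(s)\le Cs^{-1/2}\sup_{[t-1,t]}\big(\|z\|_\infty+\|h\|_\infty\big)+CR\int_0^s(s-s')^{-1/2}y(s')\,ds',\qquad 0<s\le1 .
$$
The singular Gronwall inequality \cite{Henry} bounds $y(1)$ as required.
\end{proof}

\begin{proposition}\label{avg}
For every sufficiently large $R$ and all sufficiently small $\e>0$, there is a smooth causal map $\cT_\e:\cX_R\to\cX$ with the following properties.
\begin{itemize}
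\item[(1)] The formula $u=1+\e A\Psi$ defines a bijection from the fixed points of $\cT_\e$ onto the positive entire solutions of \eqref{scaled}.
\item[(2)] For each $\mu\in[0,\gamma/4]$, $[\cT_\e-\cT_0]_{R,\mu}\to0$ as $\e\to0$.
\end{itemize}
The map $\cT_\e$ commutes with the time translations that preserve $\alpha_k$ and $g$. All statements are uniform for $(\alpha_k,g)$ in a bounded subset of a finite dimensional space.
\end{proposition}

\begin{proof}
Let $C_0=1+\sup|g|+\sum_k\sup|\alpha_k|$ and $Z=20C_0/\gamma$. Constants in this proof are independent of $\e$.

\smallskip
\noindent{\bf Step 1.} (Definition of $\cT_\e$). Let $\Psi\in\cX_{R+1}$. By Lemma \ref{linear} and the contraction principle, for small $\e$ equation \eqref{zeq} has a unique entire solution $z=z(\Psi)$ with $|z|\le Z$. Define $\cT_\e\Psi$ as the right side of \eqref{psieq} with this $z$.

We can write $\alpha=\e\nabla\cdot w_1+\e w_2$ with $w_1,w_2$ bounded, by taking $w_1=\sum_k(i|k|^2)^{-1}k\,\alpha_ke^{ik\cdot x/\e}$. So by \eqref{semi}, the last two terms in \eqref{psieq} contribute at most
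\begin{equation}\label{minor}
C\e^{1/4}\big(1+\sup|z|\,\|\Psi\|_{\cX}\big),
\end{equation}
where $C$ is also independent of $R$.

Lemma \ref{linear} and the identity
$\mathcal R_{\Psi+\psi}h=\mathcal R_\Psi(h-\kappa\e\nabla\psi\cdot\nabla\mathcal R_{\Psi+\psi}h)$
show that $\mathcal R_\Psi$ depends smoothly on $\Psi$, with derivatives bounded uniformly in $\e$. The term multiplied by $\delta$ in \eqref{zeq} is a polynomial in $z$ and $\Psi$ with bounded coefficients. Hence $z(\Psi)$ is smooth, with uniformly bounded first and second derivatives. By \eqref{semi}, so is $\cT_\e$. Applying Lemma \ref{linear} with $\mu=\gamma/2$ to $z(\Psi)-z(\Phi)$, we also obtain
\begin{equation}\label{fade}
\|\cT_\e\Psi(t)-\cT_\e\Phi(t)\|_X\le C|\Psi-\Phi|_{\gamma/2,t}.
\end{equation}
By \eqref{zk}, the map $\cT_0$ has the same properties.

\smallskip
\noindent{\bf Step 2.} (Proof of (1)). Let $u$ be a positive entire solution. Lemma \ref{rect} with $\eta=C_0\delta$ gives $|z|\le Z$. Thus $\Psi=\delta^{-1}Kz$ belongs to $\cX$, and \eqref{psieq} and \eqref{minor} give $\|\Psi\|_\cX\le C+C\e^{1/4}\|\Psi\|_\cX$. So $\|\Psi\|_\cX\le R$ if $R$ is large and $\e$ is small. Then $z=z(\Psi)$ and $\Psi=\cT_\e\Psi$.

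Conversely, let $\Psi=\cT_\e\Psi$ and $z=z(\Psi)$. For fixed $\e$, the norm of $AE_\e(t)\nabla\cdot$ on $L^p$ is $O((1+t^{-1/2})e^{-\gamma t})$. So $\Psi$ is bounded in $D(A)$. Put $\omega=\delta A\Psi-z$. Applying $\delta A$ to \eqref{psieq} and subtracting \eqref{zeq}, we find that $\omega$ is a bounded mild solution in $L^p$ of
\begin{equation}\label{constraint}
\omega_t=\e^2\Delta\omega-\sigma\omega+\kappa\delta z\,\omega .
\end{equation}
Since $|\kappa|\delta Z<\sigma$, it follows that $\omega=0$. Thus \eqref{zdiv} holds, and $u=1+\delta z$ is a positive entire solution. It is classical by parabolic regularity.

\smallskip
\noindent{\bf Step 3.} (Uniform convergence). Let $q$ be the spatial mollification of $\nabla\Psi$ at scale $\delta$. On the supports of the $\alpha_k$,
$$
|q-\nabla\Psi|\le C\delta^{1/8},\qquad |\nabla q|\le C\delta^{-1},\qquad |\nabla^2q|\le C\delta^{-2}.
$$
Define $\tilde z_k$ by \eqref{zk} with $q$ in place of $\nabla\Psi$. Then $\tilde z_k-z_k=O(\delta^{1/8})$, $\e\nabla\tilde z_k=O(\delta)$ and $\e^2\Delta\tilde z_k=O(\delta^2)$. The function $\sum_k\tilde z_ke^{ik\cdot x/\e}$ vanishes near $\p\Omega$ and solves the equation of Lemma \ref{linear} with $h=\alpha+O(\delta^{1/8})$. Therefore
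$$
z(\Psi)=\sum_kz_ke^{ik\cdot x/\e}+O(\delta^{1/8}),\qquad
S=S_0+\sum_{k+l\ne0}(\alpha_k-z_k)z_l\,e^{i(k+l)\cdot x/\e}+O(\delta^{1/8}).
$$
The amplitudes $(\alpha_k-z_k)z_l$ are bounded in $C^{1/8}(\bar\Omega)$, uniformly in $t$ and $\Psi$. By the Riemann-Lebesgue lemma and the compactness of $K$, we get $\|K(S-S_0)\|_X\to0$ uniformly. Together with \eqref{minor} and the convergence of $E_\e$, this gives $\cT_\e\to\cT_0$ uniformly on $\cX_{R+1}$.

\smallskip
\noindent{\bf Step 4.} (Proof of (2)). The second derivatives of $\cE=\cT_\e-\cT_0$ are uniformly bounded. So Step 3 and Taylor's formula give $D\cE\to0$ uniformly on $\cX_R$. By causality, $\ell_\e=[\cE]_{R,0}\to0$.

Now let $\mu\le\gamma/4$ and $t_1>0$. Choose a continuous function $0\le\vartheta(s)\le1$ that equals $1$ for $s\ge t-t_1$ and $0$ for $s\le t-t_1-1$. Compare each of $\Psi$ and $\Phi$ with $\Psi+\vartheta(\Phi-\Psi)\in\cX_R$, using \eqref{fade} for the second comparison. We obtain
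$$
\|\cE\Psi(t)-\cE\Phi(t)\|_X\le\big(\ell_\e e^{\mu(t_1+1)}+Ce^{-\gamma t_1/4}\big)|\Psi-\Phi|_{\mu,t}.
$$
Let $\e\to0$ and then $t_1\to\infty$.
\end{proof}

\section{Instability and oscillation for time independent sources}

In this section we prove Theorem \ref{thm2}. Two lemmas come first.

Suppose that $\alpha_k$ and $g$ do not depend on $t$. Let $\Psi\in X$ be a time independent fixed point of $\cT_\e$, where $\e\ge0$. The derivative $D\cT_\e(\Psi)$ is causal and commutes with translations. So for $\re\lambda\ge0$ there is an operator $M_\e(\lambda)$ on the complexification of $X$ such that
$$
D\cT_\e(\Psi)(e^{\lambda t}\psi)=e^{\lambda t}M_\e(\lambda)\psi\qquad(t\le0).
$$
It is holomorphic in $\lambda$ for $\re\lambda>0$.

\begin{lemma}\label{transfer}
Let $\e>0$ be small and $\re\lambda\ge0$. Then $\lambda$ is an eigenvalue of the linearization of \eqref{scaled} at $1+\e A\Psi$ if and only if $I-M_\e(\lambda)$ is not invertible.
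\end{lemma}

\begin{proof}
As in Step 2 above, $M_\e(\lambda)$ maps $X$ boundedly into $D(A)$, so it is compact. Thus $I-M_\e(\lambda)$ fails to be invertible exactly when the linearizations of \eqref{zeq} and \eqref{psieq} have a solution $e^{\lambda t}(\hat z,\psi)$ with $\psi\ne0$. An eigenfunction $w$ gives such a solution, with $\hat z=w/\delta$ and $\psi=Kw/\e$. Conversely, for such a solution $e^{\lambda t}(\delta A\psi-\hat z)$ satisfies \eqref{constraint} and is bounded for $t\le0$. So it vanishes, and $\e A\psi$ is an eigenfunction.
\end{proof}

\begin{lemma}\label{drift}
There are finitely many disjoint closed balls in $\Omega$, real smooth functions $\phi_j$ supported in these balls, and unit vectors $k_j$, such that the compact operator
$$
\mathcal K\psi=K\Big(\sum_j\phi_j^2\,k_j\cdot\nabla\psi\Big)
$$
on $X$ has a nonreal eigenvalue.
\end{lemma}

\begin{proof}
By Vitali's covering theorem, every continuous vector field $V$ on $\bar\Omega$ is a limit in $L^p$ of fields $\sum\phi_j^2k_j$ of this kind. The operators then converge in norm. So it suffices to find $V$ such that $\psi\mapsto K(V\cdot\nabla\psi)$ has a nonreal eigenvalue.

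If $n\ge2$, take a nonzero divergence free $V\in C_c^\infty(\Omega)$. Since
$(K(V\cdot\nabla\psi),\phi)_{H^1}=\int(V\cdot\nabla\psi)\bar\phi$, the operator is nonzero, compact and skew-adjoint on $H^1$. It has a nonzero imaginary eigenvalue, and the eigenfunction lies in $X$ by elliptic regularity.

If $\Omega=(0,\ell)$, take $V=1$. Let $\omega=(1+\pi^2/\ell^2)^{1/2}$ and $r_\pm=-i\omega\pm i\pi/\ell$. The function $\psi=e^{r_+x}/r_+-e^{r_-x}/r_-$ satisfies $\psi-\psi''=2i\omega\psi'$ and $\psi'(0)=\psi'(\ell)=0$. So $1/(2i\omega)$ is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\phi_j$ and $k_j$ from Lemma \ref{drift}. Choose $\Psi_*\in C_c^\infty(\Omega)$ with $\kappa\nabla\Psi_*=-k_j$ on the $j$th ball. Put $\sigma_1=\sigma+1$ and
$$
F(x,q)=\sum_j\frac{2\sigma\phi_j(x)^2}{\sigma_1^2+(\kappa k_j\cdot q)^2}.
$$
For a parameter $\varrho\ge0$, we use \eqref{env} with
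$$
\alpha=2\varrho\sum_j\phi_j(x)\cos(k_j\cdot x/\e),\qquad g=\Psi_*-\sigma\Delta\Psi_*-\varrho^2F(x,\nabla\Psi_*).
$$
On the $j$th ball, the only nonzero $W_k$ in \eqref{S0} is
\begin{equation}\label{Wstatic}
W(t)=2\varrho^2\phi_j^2\int_0^\infty e^{-\sigma_1s}\cos\Big(\kappa k_j\cdot\int_{t-s}^t\nabla\Psi\Big)ds .
\end{equation}

\smallskip
\noindent{\bf Step 1.} (The averaged problem). By \eqref{S0} and \eqref{Wstatic}, the time independent fixed points of $\cT_0$ are the solutions of
$$
\Psi-\sigma\Delta\Psi=g+\varrho^2F(x,\nabla\Psi).
$$
The maximum principle shows that $\Psi_*$ is the only solution. It also shows that $I-M_0(0)$ is injective, and hence invertible.

The derivative of \eqref{Wstatic} at $\Psi_*$ in the direction $e^{\lambda t}\psi$ is $2\kappa\varrho^2e^{\lambda t}\phi_j^2\,k_j\cdot\nabla\psi$ times
$$
\int_0^\infty e^{-\sigma_1s}\sin s\,\frac{1-e^{-\lambda s}}{\lambda}\,ds=\frac{\lambda+2\sigma_1}{(\sigma_1^2+1)((\lambda+\sigma_1)^2+1)}.
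$$
The operator $Q_k$ multiplies $e^{\lambda t}$ by $(\lambda+2\sigma)/(\lambda+2\sigma_1)$. Therefore
$$
M_0(\lambda)=\frac{2\kappa\varrho^2(\lambda+2\sigma)}{(\sigma_1^2+1)((\lambda+\sigma_1)^2+1)}\,(\lambda-L)^{-1}\mathcal K .
$$
As $\varrho\to\infty$,
$$
M_0(\varrho\lambda)\to\frac{2\kappa}{(\sigma_1^2+1)\lambda^2}\,\mathcal K\quad\text{locally uniformly in }\re\lambda>0 .
$$
If $\nu$ is a nonreal eigenvalue of $\mathcal K$, then $\lambda^2=2\kappa\nu/(\sigma_1^2+1)$ has a root with positive real part. Apply Lemma \ref{hurwitz} on a small disc around this root. We obtain $\varrho_1>0$ and a closed disc $\mathcal D\subset\{\re\lambda>0\}$ such that, for $\varrho=\varrho_1$, the operator $I-M_0$ is invertible on $\p\mathcal D$ but not on all of $\mathcal D$.

\smallskip
\noindent{\bf Step 2.} (Proof of (1)). All limits in this step are uniform in $\varrho\in[0,\varrho_1]$. By Proposition \ref{avg}(2), for small $\e$ the map
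$$
\Psi\mapsto\Psi-(I-M_0(0))^{-1}(\Psi-\cT_\e\Psi)
$$
is a contraction of a fixed small ball around $\Psi_*$ in $X$. So $\cT_\e$ has exactly one fixed point $\Psi_\e$ in this ball.

Every time independent fixed point of $\cT_\e$ satisfies $\Psi=\cT_0\Psi+o(1)$. Since $\cT_0$ is compact on $X$ and has only the fixed point $\Psi_*$ there, all these fixed points tend to $\Psi_*$. Hence $1+\e A\Psi_\e$ is the only positive steady state for small $\e$.

Proposition \ref{avg}(2) with $\mu=0$ now gives $M_\e(\lambda)\to M_0(\lambda)$ uniformly in $\re\lambda\ge0$. For $\varrho=\varrho_1$, Lemmas \ref{hurwitz} and \ref{transfer} yield an eigenvalue in $\mathcal D$.

\smallskip
\noindent{\bf Step 3.} (Proof of (2)). Fix a small $\e$. By Step 2 and Lemma \ref{transfer}, zero is not an eigenvalue for any $\varrho\in[0,\varrho_1]$. So the steady state and its linearization depend analytically on $\varrho$. The linearization generates an analytic semigroup and has compact resolvent. For $\varrho=0$ we have $M_0=0$, so all eigenvalues have negative real part.

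Let $\varrho_0\in(0,\varrho_1)$ be the infimum of the $\varrho$ for which some eigenvalue has positive real part. Let $\Sigma$ be the closed set of $\varrho$ for which some eigenvalue is imaginary. We claim that $\Sigma$ has no accumulation point in $[0,\varrho_0]$.

Otherwise, let $\varrho'>0$ be the least one. Let $\lambda_1(\varrho),\dots,\lambda_q(\varrho)$ be the eigenvalues, with multiplicity, that are imaginary at $\varrho'$. The symmetric function $\prod_{i,j}(\lambda_i+\lambda_j)$ is analytic near $\varrho'$ and vanishes on $\Sigma$, so it vanishes identically. But there are values $\varrho<\varrho'$ outside $\Sigma$ arbitrarily near $\varrho'$. At these values all $\lambda_i$ have negative real part, which is a contradiction.

So the steady state is hyperbolic for $\varrho\ne\varrho_0$ near $\varrho_0$. It is stable on the left of $\varrho_0$ and unstable on the right. Apply Lemma \ref{hopf} on a parameter dependent center manifold \cite[Chapter 6]{Henry}, which can be taken of any finite smoothness. We obtain a nonstationary periodic solution close to the positive steady state, for some $\varrho\in(0,\varrho_1)$.
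\end{proof}

\section{Arbitrary dynamics for time periodic sources}

In this section we prove Theorem \ref{thm3} and Corollary \ref{cor}. We first approximate $f$ by a scalar recursion. We then build an environment for which $\cT_0$ carries out this recursion with small errors.

Let $G(x,x')$ be the kernel of $G$, and let $\p_1$ denote differentiation in the first coordinate of $x$.

\begin{lemma}\label{points}
For every $N$ there are distinct points $x^1,\dots,x^N\in\Omega_0$ such that $c_{ji}:=\p_1G(x^j,x^i)\ne0$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $n=1$. Between $x'$ and either endpoint $x_\pm$ of $\Omega$, the function $G(\cdot,x')$ is a positive multiple of $\cosh((x-x_\pm)/\sqrt\sigma)$. So any distinct points will do. If $n\ge2$, then $G(x,x')$ differs by a smooth function on $\Omega\times\Omega$ from the radial fundamental solution, whose radial derivative tends to $-\infty$ at the origin. Take points close together on a line parallel to the first axis.
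\end{proof}

We extend all objects indexed by $j$ or $i$ periodically, with period $N$. By a {\it trigonometric sum} we mean a real finite linear combination of functions $\cos(\omega\xi+\vartheta)$ of $\xi\in\R$, with $\omega>0$.

\begin{lemma}\label{program}
Let $\theta_1>0$. There are integers $D\ge m$ and $N\ge11D$, points as in Lemma \ref{points}, and trigonometric sums $F_{jl}$ $(1\le j\le N,\ 1\le l\le D)$, with $F_{jl}=0$ for $j-l\le-m$, such that the following holds. The recursion
\begin{equation}\label{rec}
y_j=\sum_{l=1}^DF_{jl}\Big(\sum_{i=j-l}^{j-1}c_{ji}y_i\Big),\qquad j=1,\dots,N,
\end{equation}
defines a map $\hat f:Y=(y_{1-m},\dots,y_0)\mapsto(y_{N-m+1},\dots,y_N)$ that satisfies, for some $R_*\ge1$,
\begin{equation}\label{hatf}
\|\hat f-f\|_{C^1(\bar B)}<\theta_1,\qquad \sup_{\R^m}|\hat f|<R_*,\qquad \max_{|Y|\le R_*}|\hat f(Y)|<1 .
\end{equation}
\end{lemma}

\begin{proof}
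Cut $f$ off just outside $\bar B$, extend it periodically, and take a Fej\'er mean. This gives
$$
f_1(Y)=\sum_{s=1}^qw_s\cos(\omega_s\cdot Y+\vartheta_s),\qquad w_s,\omega_s\in\R^m,
$$
with $\sup|f_1|<1$ and $\|f_1-f\|_{C^1(\bar B)}<\theta_1$. Let $R_*=1+\sum|w_s|$ and $D=2q+m$. Choose $N\ge11D$ such that $m$ divides $N-D$. The map $f_1$ is computed by the instructions
\begin{gather*}
y_{2s-1}=\omega_s\cdot Y,\qquad y_{2s}=\cos(y_{2s-1}+\vartheta_s)\qquad(1\le s\le q),\\
(y_{2q+1},\dots,y_{D})=\sum_{s=1}^qw_sy_{2s},\qquad y_j=y_{j-m}\quad(D<j\le N).
\end{gather*}
Since $c_{ji}\ne0$, any linear function of $y_{j-l_0},\dots,y_{j-1}$, with $l_0\le D$, is a linear combination of the inner sums in \eqref{rec} with $l\le l_0$. So these instructions have the form \eqref{rec}, where each $F_{jl}$ is either linear or a cosine.

Proceeding in order of increasing $j$, replace each nonzero linear $F_{jl}$ by a smooth periodic function of mean zero that agrees with it on a bounded interval. For $j\le2q$, let this interval contain all arguments that occur when $|Y|\le R_*$. For $j>2q$, let it contain all arguments that occur for any $Y\in\R^m$. The latter is possible because these arguments involve only $y_1,\dots,y_{j-1}$, which are already bounded.

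The resulting map equals $f_1$ for $|Y|\le R_*$, and it is bounded by $\sum|w_s|$ everywhere. Finally, replace the periodic functions by long partial sums of their Fourier series. These converge in $C^1(\R)$, so \eqref{hatf} holds.
\end{proof}

Fix such a recursion, with $\theta_1$ small compared with $\theta$, with $\Lip f$ and with $1/\Lip f^{-1}$. Choose $\beta>0$ such that $\sigma+(\beta\omega)^2\ne1$ for every frequency $\omega$ that occurs in the $F_{jl}$. Let $J_+$ be the set of the numbers $k=\beta\omega$, and identify $k$ with the vector $(k,0,\dots,0)$. Write
$$
F_{jl}=\sum_{k\in J_+}F_{jlk},\qquad F_{jlk}(\xi)=2\re\big(w_{jlk}e^{-ik\xi/\beta}\big),\qquad \beta_k=\frac1{\beta\kappa(1-1/\sigma_k)}.
$$

The environment depends on a small radius $r$, a large time $T$, and a small duration $\tau<1$. Below, $C$ denotes constants independent of $r$, $T$, $\tau$ and $\e$, and subscripts show any further dependence. Put
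$$
\Theta=2+4\Lip f^{-1},\qquad \mu=\frac{\ln\Theta}{NT},
$$
and take $T\ge2$ so large that $\mu\le\gamma/4$.

Let $O_j$ be the closed ball of radius $r$ around $x^j$. For small $r$, the balls $O_1,\dots,O_N$ are disjoint and lie in $\Omega_0$. Choose real smooth functions $\phi_j$ supported in $O_j$ with $\int\phi_j^2=1$. Choose $0\le\rho\in C_c^\infty(0,\tau)$ with $\int\rho=1$, and put $\rho_j(t)=\rho(t-jT)$ for $j\in\Z$. For $k\in J_+$ define
\begin{equation}\label{pulses}
\alpha_k(t,x)=\sum_{j\in\Z}\phi_j(x)\Big(e^{2\sigma_kDT}\rho_j(t)+\beta_k\sum_{l=1}^Dw_{jlk}\,e^{-\sigma_k(2D-l)T}\rho_{j-l}(t)\Big).
\end{equation}
We call the summands {\it pulses} and label them by $(j,l)$, where $l=0$ stands for the first term. By \eqref{zk}, $W_k$ is a sum over pairs of pulses, one at time $t$ and one at time $s\le t$. Let $W_k^\circ$ be the sum of the terms in which the two pulses coincide, evaluated at $\Psi=0$. We set
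$$
g=-\sum_{k\in J_+}Q_kW_k^\circ .
$$
These data have period $T_0=NT$, vanish outside $\Omega_0$, and satisfy the assumptions of Section 4.

By \eqref{S0},
\begin{equation}\label{T0H}
\cT_0\Psi(t)=\sum_{k\in J_+}\int_{-\infty}^tH_k(t-s)(W_k-W_k^\circ)(s)\,ds,
\end{equation}
where $H_k(t)=E_0(t)-2\int_0^tE_0(t-s)e^{-2\sigma_ks}ds$. We have
\begin{equation}\label{Hk}
\|H_k(t)\|_{L^p\to X}\le Ce^{-\gamma t},\qquad \beta\kappa\beta_k\int_0^\infty H_k(t)\,dt=G .
\end{equation}

Consider bounded families $\by=(y_{jk})$, where $j\in\Z$, $k\in J_+$ and $y_{jk}\in C^0(O_j)$. They need not be periodic. Put $\|\by_j\|=\max_k\|y_{jk}\|_\infty$ and
$$
\langle\by_j\rangle=\sum_k\int\phi_j^2y_{jk},\qquad
\cL\by(t)=\sum_{j,k}\beta_k\int_{-\infty}^t\rho_j(s)H_k(t-s)(\phi_j^2y_{jk})\,ds .
$$
For $\Psi\in\cX$ and $x\in O_j$, define
$$
\xi_{jl}[\Psi](x)=\beta\kappa\int_{(j-l)T}^{jT}\p_1\Psi(t,x)\,dt,\qquad y_{jk}[\Psi]=\sum_{l=1}^DF_{jlk}\big(\xi_{jl}[\Psi]\big).
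$$

\begin{lemma}\label{errors}
\begin{itemize}
\item[(1)] $\|\cL\by(t)\|_X\le C_r\sum_{jT\le t}e^{-\gamma(t-jT)}\|\by_j\|$.
\item[(2)] For $1\le l\le D$, we have on $O_j$
$$
\Big|\xi_{jl}[\cL\by]-\sum_{i=j-l}^{j-1}c_{ji}\langle\by_i\rangle\Big|\le Cr\sum_{i=j-l}^{j-1}\|\by_i\|+C_r\sum_{i<j}e^{-\gamma T\max\{1,\,j-l-i\}}\|\by_i\| .
$$
\item[(3)] $\|\cT_0\Psi\|_\cX\le C_{r,T}$ for all $\Psi\in\cX$. The map $\cE_0\Psi=\cT_0\Psi-\cL\by[\Psi]$ satisfies
$$
[\cE_0]_{R,\mu}\le C_re^{-\gamma T}+C_{r,T,R}\,\tau .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is immediate from \eqref{Hk}.

(2) Indices $i\ge j$ contribute nothing to $\xi_{jl}[\cL\by]$. By (1), an index $i<j-l$ contributes at most $C_re^{-\gamma T(j-l-i)}\|\by_i\|$. By \eqref{Hk}, an index with $j-l\le i<j$ contributes
$$
\sum_k\int\p_1G(x,x')\phi_i(x')^2y_{ik}(x')\,dx',
$$
up to an error of at most $C_re^{-\gamma T}\|\by_i\|$. Here $x^i\ne x^j$, so $|\p_1G-c_{ji}|\le Cr$ on $O_j\times O_i$. This proves (2).

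(3) The first bound follows from \eqref{T0H}, since the factor that contains $\Psi$ in \eqref{zk} has modulus one and $\int\rho=1$.

Consider the term of $W_k$ formed by the pulse $(j,l)$ at time $t$ and the pulse $(j',l')$ at time $s\le t$. It carries the factor $\phi_j^2\rho_{j-l}(t)$, and it vanishes unless $j'=j-\nu N$ with $\nu\ge0$. We estimate the remaining factor, together with its Lipschitz constant with respect to $|\Psi|_{\mu,t}$. For the exponential in \eqref{zk}, both quantities are at most
$$
C(1+t-s)e^{(\mu-\sigma_k)(t-s)}\le Ce^{-\sigma_k(t-s)/2}.
$$
There are four cases.
\begin{itemize}
\item[(a)] $(j',l')=(j,l)$. Then $t-s\le\tau$. After subtracting the corresponding term of $W_k^\circ$, we are left with at most $C_{T,R}\tau$.
\item[(b)] $j'=j$ and $l=0<l'$. Replacing $t$ by $jT$ and $s$ by $(j-l')T$ in the exponential causes an error of at most $C_{T,R}\tau$. The amplitudes in \eqref{pulses} then cancel the decay $e^{-\sigma_kl'T}$, and we obtain exactly $\beta_kF_{jl'k}(\xi_{jl'}[\Psi])$.
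\item[(c)] $j'=j$ and $0<l<l'$. The product of the amplitudes is at most $Ce^{-2\sigma_kDT}$.
\item[(d)] $\nu\ge1$. The product of the amplitudes is at most $Ce^{4\sigma_kDT}$, while $t-s\ge10\nu DT-1$. These terms sum to at most $Ce^{-\sigma_kDT}$.
\end{itemize}
Insert these terms in \eqref{T0H}. The main terms in (b) give $\cL\by[\Psi]$. The others give the stated bound, by \eqref{Hk} and the inequalities $\mu\le\gamma/4$ and $\sigma_k\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the environment just constructed and a version of the Lyapunov-Perron method. A small number $d\in(0,1/2)$ is chosen first, then $r$, $T$, $\tau$ and $\e$, in this order. The constants $C$ are independent of $d$.

\smallskip
\noindent{\bf Step 1.} (Choice of $\tau$ and $\e$). Let $r$ and $T$ be given. All families $\by$ below take values in the ranges of sums of the $F_{jlk}$, so they are bounded by one constant $C$. Choose $R_0=R_0(r,T)$ such that $\|\cL\by\|_\cX\le R_0-1$ for these families, and $\|\cT_0\Psi\|_\cX\le R_0-1$ for all $\Psi$.

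Take $\tau$ small, and then apply Proposition \ref{avg} with some $R\ge R_0$. For all small $\e$, the fixed points of $\cT_\e$ lie in $\cX_{R_0}$. By Lemma \ref{errors}(3),
\begin{equation}\label{Teps}
\cT_\e\Psi=\cL\by[\Psi]+\cE\Psi,\qquad [\cE]_{R_0,\mu}\le C_re^{-\gamma T}.
\end{equation}

\smallskip
\noindent{\bf Step 2.} (The recursion with errors). Let $\zeta=(\zeta_{jl})_{1\le j\le N,\,1\le l\le D}$, where $\zeta_{jl}\in C^0(O_j)$ and $\|\zeta\|=\max\|\zeta_{jl}\|_\infty\le d$. Starting from $Y=(y_{1-m},\dots,y_0)$, define for $j=1,\dots,N$
\begin{equation}\label{recz}
y_{jk}=\sum_{l=1}^DF_{jlk}\Big(\sum_{i=j-l}^{j-1}c_{ji}y_i+\zeta_{jl}\Big),\qquad y_j=\langle\by_j\rangle .
\end{equation}
Put $\hat f_\zeta(Y)=(y_{N-m+1},\dots,y_N)$, so that $\hat f_0=\hat f$. The $F_{jlk}$ have bounded first and second derivatives, and each $\phi_j^2$ is a probability density. Hence the $y_{jk}$ are $C$-Lipschitz in $(Y,\zeta)$, and
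$$
\|\hat f_\zeta-\hat f_{\zeta'}\|_{C^1(\R^m)}\le C\|\zeta-\zeta'\| .
$$
We take $d$ so small that \eqref{hatf} holds for every $\hat f_\zeta$.

Let $\Pi$ be the nearest point projection onto $\bar B$, and put $f_\zeta=f+(\hat f_\zeta-f)\circ\Pi$. Then $f_\zeta=\hat f_\zeta$ on $\bar B$ and $\Lip(f_\zeta-f)\le\theta_1$. So $f_\zeta$ is a homeomorphism of $\R^m$, and
\begin{equation}\label{inv}
\Lip f_\zeta\le2\Lip f,\qquad \Lip f_\zeta^{-1}\le\Theta/2,\qquad |f_\zeta^{-1}-f_{\zeta'}^{-1}|\le C\|\zeta-\zeta'\| .
\end{equation}

\smallskip
\noindent{\bf Step 3.} (Solving for the errors). Let $\mathcal M$ be the set of pairs $(\zeta,h)$ of the following kind. The family $\zeta=(\zeta_{jl})_{j\le0,\,1\le l\le D}$ satisfies $\|\zeta_{jl}\|_\infty\le d$. The function $h:(-\infty,0]\to X$ is continuous, with $\|h(t)\|_X\le d/T^2$. This set is complete for the distance defined by the norm
$$
\max\Big\{\sup_{j,l}\Theta^{j/N}\|\zeta_{jl}\|_\infty,\ T^2|h|_{\mu,0}\Big\}.
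$$
The two weights match, because $e^{\mu jT}=\Theta^{j/N}$. We call the indices $(\nu-1)N<j\le\nu N$ the $\nu$th block, and we write $\zeta^\nu$ for that part of $\zeta$.

Given $Y\in\R^m$ and $(\zeta,h)\in\mathcal M$, define $Y_0=Y$ and $Y_{\nu-1}=f_{\zeta^\nu}^{-1}(Y_\nu)$ for $\nu\le0$. On the $\nu$th block, define $\by$ by \eqref{recz} with input $Y_{\nu-1}$ and errors $\zeta^\nu$. Put
\begin{equation}\label{Gamma}
\Psi=\cL\by+h,\qquad \hat\zeta_{jl}=\xi_{jl}[\Psi]-\sum_{i=j-l}^{j-1}c_{ji}\langle\by_i\rangle,\qquad \hat h=\cE\Psi,
\end{equation}
and let $\Gamma_Y(\zeta,h)=(\hat\zeta,\hat h)$. Note that $\|\Psi(t)\|_X\le R_0$.

For two sets of data, \eqref{inv} gives
$$
\Theta^{\nu-1}|Y_{\nu-1}-Y'_{\nu-1}|\le\tfrac12\Theta^\nu|Y_\nu-Y_\nu'|+C\Theta^\nu\|\zeta^\nu-\zeta'^\nu\| .
$$
By induction, and then by Step 2,
$$
\sup_{j\le0}\Theta^{j/N}\|\by_j-\by_j'\|\le C|Y-Y'|+C\sup_{j,l}\Theta^{j/N}\|\zeta_{jl}-\zeta'_{jl}\|_\infty .
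$$
Also, $|\xi_{jl}[h]|$ is at most $CT$ times the supremum of $\|h\|_X$ on $[(j-D)T,jT]$. We combine these bounds with Lemma \ref{errors}(1), (2) and with \eqref{Teps}. They show that
$$
Cr+C/T+C_rT^2e^{-\gamma T}
$$
is an upper bound for $\|\hat\zeta_{jl}\|_\infty$, for $T^2\|\hat h(t)\|_X$, and for the Lipschitz constants of $\Gamma_Y(\zeta,h)$ in $Y$ and in $(\zeta,h)$.

Choose $r$ and then $T$ so that this number is at most $d$. Then $\Gamma_Y$ is a contraction of $\mathcal M$. Its unique fixed point $(\zeta(Y),h(Y))$ is $2d$-Lipschitz in $Y$. Let $\Psi_Y$ be the corresponding function $\Psi$ in \eqref{Gamma}.

\smallskip
\noindent{\bf Step 4.} (The map $\tilde f$). For each $Y$, define $\tilde f(Y)$ as the solution $Y'$ of
$$
Y'=f_{\zeta^0(Y')}(Y).
$$
The right side is $Cd$-Lipschitz in $Y'$. So for small $d$ the solution exists and is unique, and $\Lip\tilde f\le4\Lip f$. The map $\tilde f$ has the Lipschitz inverse $Y'\mapsto f_{\zeta^0(Y')}^{-1}(Y')$. Moreover,
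$$
\tilde f(Y)-f(Y)=\big(\hat f_{\zeta^0(\tilde f(Y))}-f\big)(\Pi Y).
$$
Hence $\tilde f(\bar B)\subset B$ and $\sup|\tilde f-f|+\Lip(\tilde f-f)\le2\theta_1+Cd<\theta$.

Restrict the fixed point of $\Gamma_Y$ to times up to $-NT$, and shift it by one period. By causality and periodicity, the result is a fixed point of $\Gamma_{Y_{-1}}$, and $Y_{-1}=\tilde f^{-1}(Y)$. By uniqueness, $Y_\nu=\tilde f^\nu(Y)$ for $\nu\le0$, and
\begin{equation}\label{shift}
\Psi_{\tilde f(Y)}(t-NT)=\Psi_Y(t)
\end{equation}
for $t\le0$. We use this relation to extend $\Psi_Y$ to all times, and we extend $\by$, $\zeta$ and $h$ in the same way.

\smallskip
\noindent{\bf Step 5.} (The conjugacy). We claim that the fixed points of $\cT_\e$ are exactly the $\Psi_Y$ with $Y\in\cA(\tilde f)$.

Let $Y\in\cA(\tilde f)$. All $Y_\nu$ lie in $\bar B$, so $Y_\nu=\hat f_{\zeta^\nu}(Y_{\nu-1})$. Thus the input of each block is the output of the previous block. By \eqref{Gamma}, the arguments of the nonzero $F_{jlk}$ in \eqref{recz} are then $\xi_{jl}[\Psi_Y]$. So $\by=\by[\Psi_Y]$, and \eqref{Teps} gives $\Psi_Y=\cT_\e\Psi_Y$.

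Conversely, let $\Psi=\cT_\e\Psi$. Put $\by=\by[\Psi]$ and $h=\cE\Psi$, so that $\Psi=\cL\by+h$. Define $\zeta$ by the middle formula in \eqref{Gamma}. The estimates of Step 3 give $\|h(t)\|_X\le d/T^2$ and $\|\zeta_{jl}\|_\infty\le d$ for all $t$ and $j$. The vectors
\begin{equation}\label{output}
Y_\nu=\big(\langle\by_j[\Psi]\rangle\big)_{\nu N-m<j\le\nu N}
\end{equation}
satisfy $Y_\nu=\hat f_{\zeta^\nu}(Y_{\nu-1})$ for all $\nu\in\Z$. By \eqref{hatf}, we get first $|Y_\nu|<R_*$ and then $Y_\nu\in B$, for all $\nu$. So the restriction of $(\zeta,h)$ to the past is the fixed point of $\Gamma_{Y_0}$. The same applies after a shift by any number of periods. Hence $Y_\nu=\tilde f^\nu(Y_0)$, $Y_0\in\cA(\tilde f)$ and $\Psi=\Psi_{Y_0}$. The claim is proved.

By Proposition \ref{avg}(1), the formula $\mathcal H(Y)=1+\e A\Psi_Y(0)$ maps $\cA(\tilde f)$ onto $\cA$. By \eqref{shift}, $P\circ\mathcal H=\mathcal H\circ\tilde f$. The map $K\mathcal H(Y)=1+\e\Psi_Y(0)$ is continuous by Step 3, and $K$ is continuous and injective on the compact set $\cA$. So $\mathcal H$ is continuous.

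If $\mathcal H(Y)=\mathcal H(Y')$, then $\Psi_Y=\Psi_{Y'}$ for $t\ge0$. The vector $Y_1$ in \eqref{output} depends only on these values, since $N\ge m+D$. Thus $\tilde f(Y)=\tilde f(Y')$, and so $Y=Y'$. As $\cA(\tilde f)$ is compact, $\mathcal H$ is a homeomorphism. Returning to the original variables completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a diffeomorphism $f$ of $\R^2$ with $f(Y)=Y/2$ outside $B$, which has in $B$ a Smale horseshoe and distinct hyperbolic attracting periodic orbits of minimal periods $q_1,\dots,q_s$. Apply Theorem \ref{thm3} with $\theta$ small.

The attracting orbits persist for $\tilde f$ by the contraction principle. The usual proof that the horseshoe persists also needs only Lipschitz closeness. Indeed, along its orbits $(Y_\nu)$, the operators $(w_\nu)\mapsto(w_{\nu+1}-Df(Y_\nu)w_\nu)$ are uniformly invertible on $\ell^\infty$. So each orbit has a unique nearby $\tilde f$-orbit, and by uniqueness and expansivity this correspondence is continuous and injective. All these sets lie in $\cA(\tilde f)$, and $\mathcal H$ carries them into $\cA$.

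Let $\mathcal O\subset\cA$ be the image of one of the attracting orbits. It remains to prove that $\mathcal O$ is asymptotically stable in $C^0_+$. If $\mathcal U$ is a sufficiently small closed neighborhood of $\mathcal O$, every backward orbit in $\mathcal U\cap\cA$ lies in $\mathcal O$.

Suppose that orbits starting arbitrarily near $\mathcal O$ leave $\mathcal U$. Their first exit times tend to infinity. Shift these times to zero and pass to a limit, using Section 2.1. We obtain a complete orbit in $\cA$ whose past lies in $\mathcal U$ and whose value at time zero is not in $\mathcal O$. This is impossible, so $\mathcal O$ is stable. The $\omega$-limit set of any nearby point is then an invariant subset of $\mathcal U\cap\cA$, and hence lies in $\mathcal O$.
\end{proof}

\end{document}
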